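\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\hat h}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}\,}

\title{Points of small height and component groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E$ be an elliptic curve over a number field of degree $d$, and let $h\ge1$ bound the height of its $j$-invariant. We show that every rational point of infinite order has canonical height at least $c(d)h^{-1/2}$, that the regulator has the Northcott property in each rank $r\ge3$, and that a prime dividing the order of the rational torsion subgroup is $O(d\log 2d+\sqrt{dh})$. The main step is to show that a point of very small height forces the component groups of $E$ to be both small and large.
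\end{abstract}
\maketitle

\section{Introduction}
In \cite{Mazur}, Mazur determined the rational torsion of $J_0(N)$ for $N$ prime and bounded the torsion of elliptic curves over $\Q$. The first of these results was extended to composite level in many steps, among them \cite{RW}, and a proof for all levels has now been given in \cite{NNWZZ}. The second was extended to all number fields by Merel \cite{Merel} (see also \cite{Yap}). This article concerns two conjectural strengthenings of the Mazur--Merel theorem.

Let $E$ be an elliptic curve over a number field $K$ of degree $d$. Let $\hh$ be its canonical height and let $h=\max\{1,h(j_E)\}$, where $h(j_E)$ is the absolute logarithmic height. Lang's conjecture \cite{Lang78} predicts that $\hh(P)\ge c(K)h$ for every $P\in E(K)$ of infinite order. Even a lower bound independent of $E$ is unknown. For torsion points, one expects a bound that is nearly linear in $d$. This is known when $j_E$ is integral \cite{HS99}, and the exact order of growth is known for curves with complex multiplication \cite{CP}.

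Silverman \cite{Sil81} proved Lang's inequality with a constant depending on the number of primes of multiplicative reduction. Hindry and Silverman \cite{HS88} proved it with a constant depending on the Szpiro ratio, and David \cite{David} and Petsche \cite{Petsche} made that dependence polynomial. Bounds involving only $d$ and $h$ are due to Masser \cite{Masser}, David \cite{David}, and Autissier--Hindry--Pazuki \cite{AHP}. They decay like a power of $h$, and we know of none with exponent better than $-7/8$. Our main result is the following.

\begin{thm}\label{thm:height}
There is a constant $c(d)>0$ such that $\hh(P)\ge c(d)\,h^{-1/2}$ for every $E/K$ and every $P\in E(K)$ of infinite order.
\end{thm}

Pazuki \cite{Pazuki} observed that Lang's conjecture gives a Northcott property for the regulator in every positive rank. The bound $\Reg\gg h^{(r-4)/3}(\log 3h)^{(2r+2)/3}$ of \cite{AHP} proves this property in each rank $r\ge4$. We improve the exponent for every $r$ and obtain the case of rank three.

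\begin{thm}\label{thm:reg}
For every subgroup $\Gamma\subseteq E(K)$ of rank $r\ge1$,
\[
\Reg(\Gamma)\ \ge\ c(d,r)\,h^{(2r^2-r-12)/(4r+9)},\qquad c(d,r)>0 .
\]
\end{thm}

\begin{cor}
Fix $d$, a rank $r\ge3$, and $R>0$. The elliptic curves over fields of degree $d$ that have rank $r$ and regulator at most $R$ have finitely many $j$-invariants. Moreover, of any three independent points of $E(K)$, one has height $\gg_d h^{1/21}$.
\end{cor}
\begin{proof}
The exponent in Theorem \ref{thm:reg} is positive for $r\ge3$ and equals $1/7$ for $r=3$. Apply Northcott's theorem and Hadamard's inequality.
\end{proof}

For torsion, David's bound \cite{David} is $O(d(h+\log d))$. We replace $dh$ by roughly its square root. Let $\tau(N)$ denote the number of divisors of $N$.

\begin{thm}\label{thm:tors}
There is an absolute constant $C$ such that, if $E(K)$ has a point of order $N$, then
\[
N\le C\,d\log 2d\qquad\text{or}\qquad N^2\le C\,\tau(N)\,dh .
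\]
\end{thm}

In particular, $N\ll_\epsilon d^{1+\epsilon}$ for all curves with $h\le d$. Curves with complex multiplication show that the exponent $1$ cannot be lowered.

These theorems fall short of both conjectures. The bound of Theorem \ref{thm:height} still tends to zero with $h^{-1}$, we do not obtain the Northcott property in ranks one and two, and Theorem \ref{thm:tors} is not uniform in $h$.

\subsection{Structure of the proof}
Up to a bounded error, the canonical height is a sum $\Phi+\Psi$. The function $\Phi$ records the components on which a point reduces and is positive definite. The function $\Psi$ records closeness to the origin and is nonnegative. Suppose that $P,2P,\dots,nP$ all have height at most about $h/n$, so that $\Phi$ and $\Psi$ nearly cancel on these points.

We first show that no single place can then carry more than about $1/n$ of the height of $j_E$. A place with $m$ components contributes at least $m\log2$, so every component group has order at most $M\approx h/n$.

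We then look at only the first $M$ or so multiples of $P$. A nonzero fraction with denominator at most $M$ has distance at least $1/M$ from $0$. This gap forces $\Psi$ to have average size about $h/M$ on these multiples. Closeness to the origin is inherited by sums, so the average over the first $n$ multiples is essentially as large. That average is at most about $h/n$. Hence $n\ll M\approx h/n$, which is Theorem \ref{thm:height}. The details are in Section \ref{sec:mult}.

Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}, and Theorem \ref{thm:tors} in Section \ref{sec:tors}.

\begin{rem}
Averaging local heights against the Fej\'er kernel is the method of \cite{HS88}. Separating places by the size of their component groups is used in \cite{David} and \cite{AHP}. The third-moment argument of Lemma \ref{lem:matrix} comes from coding theory, where Balla used it to prove Tiet\"av\"ainen's conjecture on binary codes of large distance. The smoothing in Section \ref{sec:tors} is due to Elkies (see \cite[Chapter VI]{Lang88}). The comparison of two scales in Proposition \ref{prop:gap} appears to be new.
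\end{rem}

\section{Preliminaries}
Implied constants are absolute unless a dependence is shown. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Let $B_2$ be the function of period $1$ equal to $x^2-x+\frac16$ on $[0,1]$, so that
\begin{equation}\label{eq:B2}
\tfrac12B_2(x)=\sum_{l\ne0}\frac{e(lx)}{4\pi^2l^2}.
\end{equation}

\subsection{Local heights}
Let $V$ consist of the finite places of $K$ and the $d$ embeddings $K\to\C$. For finite $v$, put $|x|_v=(Nv)^{-\ord_v x}$ and extend this to $\bar K_v$. Let $\lambda_v$ be the N\'eron function for $|\cdot|_v$, normalized as in \cite[Theorem VI.1.1]{Sil94}. It is independent of the Weierstrass equation and is unchanged by field extension. By \cite[Theorem VI.2.1]{Sil94},
\[
H(Q):=d\,\hh(Q)=\sum_{v\in V}\lambda_v(Q)\qquad(Q\in E(K),\ Q\neq O).
\]

Let $S\subset V$ consist of the embeddings and the finite places with $|j_E|_v>1$. For $v\in S$ we define a weight $w_v>0$ and a homomorphism $a_v\colon E(K)\to\R/\Z$. For every $v\in V$ we define an even function $\psi_v\ge0$ on $E(K)\setminus\{O\}$.

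\begin{itemize}
\item Suppose $v\notin S$. Over a finite extension of $K_v$, the curve has an equation with good reduction, and $\lambda_v=\frac12\log^+|x|_v$ for that equation \cite[Theorem VI.4.1]{Sil94}. Put $\psi_v=\lambda_v$.

\item Suppose $v\in S$ is finite. Put $m_v=-\ord_v j_E$ and $w_v=m_v\log Nv$. Over an extension $L/K_v$ of degree at most $2$ we have $E(L)\cong L^\times/q^\Z$. Represent $Q$ by $u$ with $|q|_v<|u|_v\le1$, and put
\[
a_v(Q)=\frac{\log|u|_v}{\log|q|_v},\qquad \psi_v(Q)=-\log|1-u|_v .
\]
Then $\lambda_v=\frac12w_vB_2(a_v)+\psi_v$ by \cite[Theorem VI.4.2]{Sil94}, and
\begin{equation}\label{eq:order}
2m_v\,a_v=0,\qquad 2m_v<3w_v .
\end{equation}

\item Suppose $v$ is an embedding. Write $E(\C)=\C/\Lambda$ with $\Lambda=\Z+\Z\tau_v$ and $\tau_v$ in the standard fundamental domain. If $z$ represents $Q$, put
\[
w_v=2\pi\,\im\tau_v,\qquad a_v(Q)=\frac{\im z}{\im\tau_v},\qquad \psi_v(Q)=\log^+\frac1{\mathrm{dist}(z,\Lambda)} .
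\]
Then $\lambda_v=\frac12w_vB_2(a_v)+\psi_v+O(1)$. To see this, use evenness to assume $|\mathrm{Re}\,z|\le\frac12$ and $0\le\im z\le\frac12\im\tau_v$. The infinite product in \cite[Theorem VI.3.4]{Sil94} then contributes $O(1)$, and $|1-e(z)|\asymp\min\{1,\mathrm{dist}(z,\Lambda)\}$.
\end{itemize}

Set
\[
W=\sum_{v\in S}w_v,\qquad \Phi=\frac12\sum_{v\in S}w_vB_2(a_v),\qquad \Psi=\sum_{v\in V}\psi_v .
\]
For an embedding we have $w_v>5$ and $w_v=\log^+|j_E|_v+O(1)$. Therefore
\begin{equation}\label{eq:W}
W\asymp dh .
\end{equation}
We have $\Phi(O)=W/12$ and $\Psi\ge0$, and
\begin{equation}\label{eq:decomp}
H(Q)=\Phi(Q)+\Psi(Q)+O(d)\qquad(Q\ne O).
\end{equation}

\subsection{Closeness to the origin is inherited}
\begin{lem}\label{lem:inherit}
Let $P\in E(K)$ have infinite order and let $J,T\ge1$ be integers. Then
\[
\sum_{k=1}^{TJ}\Psi(kP)\ \ge\ T\sum_{k=1}^{J}\Psi(kP)-dTJ\log T .
\]
\end{lem}
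\begin{proof}
Let $\delta_v$ be $1$ if $v$ is an embedding and $0$ otherwise. Fix $v$ and $t>0$, and let $A$ be the set of $k\in\{1,\dots,J\}$ with $\psi_v(kP)\ge t$. Suppose that $A$ is nonempty, with largest element $k_0$. The $T|A|$ integers
\[
k'=k+ik_0\qquad(k\in A,\ 0\le i<T)
\]
are distinct and lie in $[1,TJ]$.

Each of them satisfies $\psi_v(k'P)+\delta_v\log T\ge t$. For finite $v$, this is because $O$ and the points with $\psi_v\ge t$ form a subgroup. For an embedding, it is the triangle inequality for the distance to $\Lambda$. Integrating the resulting inequality of cardinalities over $t>0$ gives
\[
\sum_{k=1}^{TJ}\bigl(\psi_v(kP)+\delta_v\log T\bigr)\ge T\sum_{k=1}^J\psi_v(kP).
\]
Now sum over $v$.
\end{proof}

\subsection{The Fej\'er kernel}
For an integer $J\ge1$, let
\[
F_J(\theta)=\sum_{|k|<J}\Bigl(1-\frac{|k|}J\Bigr)e(k\theta)=\frac1J\Bigl(\frac{\sin\pi J\theta}{\sin\pi\theta}\Bigr)^2 .
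\]
We use the standard bounds
\begin{equation}\label{eq:fejer}
0\le F_J(\theta)\le\min\Bigl\{J,\frac1{4J\|\theta\|^2}\Bigr\},\qquad F_J(\theta)\ge\frac{4J}{\pi^2}\quad\text{if }\|\theta\|\le\frac1{2J}.
\end{equation}

\section{The multiples of a point of small height}\label{sec:mult}
Throughout this section, $P\in E(K)$ has infinite order. Define a positive measure on $\R/\Z$ by
\[
\nu=\sum_{v\in S}\ \sum_{l\ne0}\frac{w_v}{4\pi^2l^2}\,\delta_{\,l\,a_v(P)},
\]
where $\delta_x$ is the unit mass at $x$. By \eqref{eq:B2}, $\Phi(kP)=\int e(k\theta)\,d\nu(\theta)$ for all $k\in\Z$. We study the integers $n\ge1$ that satisfy
\begin{equation}\label{eq:hyp}
n^3H(P)\le W\qquad\text{and}\qquad nd\le W .
\end{equation}
For such $n$ and $0<|k|\le n$, we have $H(kP)\le W/n$, so \eqref{eq:decomp} gives $\Phi(kP)=-\Psi(kP)+O(W/n)$. Hence, for $1\le J\le n$ and $\theta_0\in\R/\Z$,
\begin{equation}\label{eq:main}
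\int F_J(\theta-\theta_0)\,d\nu(\theta)=\frac W{12}-\sum_{0<|k|<J}\Bigl(1-\frac{|k|}J\Bigr)\Psi(kP)\,e(-k\theta_0)+O\Bigl(\frac{JW}n\Bigr).
\end{equation}

\subsection{The component groups are small}
\begin{prop}\label{prop:small}
There is an absolute constant $C_1\ge1$ such that \eqref{eq:hyp} implies:
\begin{enumerate}
\item $\sum_{1\le k\le n/2}\Psi(kP)\le C_1W$;
\item $\nu(I)\le C_1W/n$ for every closed arc $I$ of length $1/n$;
\item $w_v\le C_1W/n$ for every $v\in S$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $J=n$ and $\theta_0=0$ in \eqref{eq:main}. The left side is nonnegative, so
\[
\sum_{0<|k|<n}\Bigl(1-\frac{|k|}n\Bigr)\Psi(kP)\ll W .
\]
Since $\Psi\ge0$, this proves (1). It also shows that the right side of \eqref{eq:main} is $O(W)$ for $J=n$ and every $\theta_0$. Taking $\theta_0$ to be the midpoint of $I$ and using the lower bound in \eqref{eq:fejer} proves (2). Finally, $\nu$ has mass at least $w_v/4\pi^2$ at $a_v(P)$, so (3) follows from (2) after enlarging $C_1$.
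\end{proof}

\subsection{The gap around zero}
\begin{prop}\label{prop:gap}
There is an absolute constant $C_2\ge1$ such that \eqref{eq:hyp} implies $n^2\le C_2\,dW$.
\end{prop}
\begin{proof}
Suppose that $n^2>C_2dW$. We will choose absolute constants $A$ and $T$, independent of $C_2$, and reach a contradiction when $C_2$ is large in terms of them.

Put $M=\lceil 3C_1W/n\rceil$. Since $W/n\ge1$, we have $M\le4C_1W/n$, and therefore
\begin{equation}\label{eq:ratio}
\frac{dM}n<\frac{4C_1}{C_2}.
\end{equation}
In particular, we may assume $M\le n$.

By \eqref{eq:order} and Proposition \ref{prop:small}(3), the element $a_v(P)$ has order at most $M$ for each finite $v\in S$. The part of $\nu$ coming from finite places thus has no mass on $0<\|\theta\|<1/M$. Each embedding contributes total mass $w_v/12$. Proposition \ref{prop:small}(2) and (3) now give
\[
\nu\bigl(\{\|\theta\|<1/M\}\bigr)\le\nu(\{0\})+\frac{d\,C_1W}{12n}\ll\frac{dW}n .
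\]
For each integer $i\ge1$, the set $i/M\le\|\theta\|\le(i+1)/M$ is covered by $O(n/M)$ arcs of length $1/n$, so it has mass $O(W/M)$. On this set $F_J\le M^2/(4Ji^2)$. Summing over $i$, we find
\[
\int F_J\,d\nu\ll W\Bigl(\frac{dJ}n+\frac MJ\Bigr).
\]
Combining this with \eqref{eq:main} at $\theta_0=0$ gives, for $J\le n$,
\[
2\sum_{k=1}^J\Psi(kP)\ge\frac W{12}-O\Bigl(W\Bigl(\frac{dJ}n+\frac MJ\Bigr)\Bigr).
\]
Take $J=AM$, where $A$ is an integer so large that the term $M/J$ contributes at most $W/48$ to the error. By \eqref{eq:ratio}, if $C_2$ is large, then $J\le n$ and the term $dJ/n$ also contributes at most $W/48$. Hence
\[
\sum_{k=1}^J\Psi(kP)\ge\frac W{48}.
\]

Let $T$ be an integer with $T/48-\log T>C_1$. By \eqref{eq:ratio}, if $C_2$ is large, then $TJ\le n/2$, and so $dTJ\le W$ by \eqref{eq:hyp}. Lemma \ref{lem:inherit} gives
\[
\sum_{k=1}^{TJ}\Psi(kP)\ge\Bigl(\frac T{48}-\log T\Bigr)W>C_1W .
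\]
This contradicts Proposition \ref{prop:small}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:height}}
Suppose first that $W\ge4C_2d^3$. Let $n=\lfloor\sqrt{C_2dW}\rfloor+1$, so that $n\le2\sqrt{C_2dW}$. Then $nd\le W$ and $n^2>C_2dW$. By Proposition \ref{prop:gap}, the first condition in \eqref{eq:hyp} fails. With \eqref{eq:W}, this gives
\[
\hh(P)=\frac{H(P)}d>\frac W{dn^3}\gg d^{-3}h^{-1/2}.
\]

If $W<4C_2d^3$, then $h\ll d^2$, so $j_E$ lies in a finite set depending only on $d$. For each $j$ in this set, fix a curve $E_j$ over $\Q(j)$ with that invariant. The point $P$ corresponds to a point of infinite order on $E_j$, of the same canonical height, over a field of degree at most $6d$. By Northcott's theorem, the heights of such points have a positive lower bound depending only on $d$. \qed

\section{The regulator}\label{sec:reg}
By \eqref{eq:decomp}, $\Phi(Q)\le H(Q)+O(d)$ for $Q\ne O$. To bound the number of points in a ball, it is therefore enough to bound sets on whose differences $\Phi$ is small. Call a finite set $\Sigma\subset E(K)$ \emph{$B$-small} if $\Phi(Q-Q')\le B$ for all distinct $Q,Q'\in\Sigma$.

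\subsection{A matrix inequality}
For a Hermitian matrix $G$ with eigenvalues $\mu_i$, let $\|G\|_3=(\sum|\mu_i|^3)^{1/3}$ be the Schatten norm.

\begin{lem}\label{lem:matrix}
Let $G$ be a real positive semidefinite $n\times n$ matrix whose diagonal entries are $1$ and whose other entries are at most $n^{-2/3}$. Then $\|G\|_3\le5n^{1/3}$.
\end{lem}
\begin{proof}
Put $\beta=n^{-2/3}$ and let $\mathbf 1$ be the all-ones matrix. The matrix $A=(1-\beta)I+\beta\mathbf 1-G$ has nonnegative entries, so $\tr A^3\ge0$. Since $G$ is positive semidefinite, $A\le I+\beta\mathbf 1$ as quadratic forms. Thus the largest eigenvalue of $A$ is at most $2n^{1/3}$, and the others are at most $1$.

The cubes of the positive eigenvalues therefore sum to at most $9n$. Since $\tr A^3\ge0$, the same bound holds for the absolute values of the cubes of the negative ones. Hence
\[
\|G\|_3\le\|I\|_3+\|\beta\mathbf 1\|_3+\|A\|_3\le(2+18^{1/3})\,n^{1/3}.\qedhere
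\]
\end{proof}

\subsection{Counting small sets}
\begin{prop}\label{prop:count}
Let $M\ge1$ be real, and put $s=W/M+d$ and $c=1/432$. At least one of the following holds:
\begin{enumerate}
\item every $cWM^{-2}$-small set has at most $36M^2$ elements;
\item every $cWs^{-2/3}$-small set has at most $134s$ elements.
\end{enumerate}
\end{prop}
\begin{proof}
Let $S_1$ be the set of finite $v\in S$ with $w_v\le M$, and let $S_2=S\setminus S_1$. Then $|S_2|\le s$. For a set $\Sigma$ with $n$ elements, \eqref{eq:B2} writes the matrix $(\Phi(Q-Q'))_{Q,Q'\in\Sigma}$ as
\begin{equation}\label{eq:gram}
\sum_{v\in S}\sum_{l\ne0}\frac{w_v}{4\pi^2l^2}\,u_{v,l}u_{v,l}^*,\qquad u_{v,l}=\bigl(e(l\,a_v(Q))\bigr)_{Q\in\Sigma}.
\end{equation}

Suppose that $\sum_{v\in S_1}w_v\ge W/2$, and let $\Sigma$ be $cWM^{-2}$-small. If $v\in S_1$ and $2m_v\mid l$, then $u_{v,l}$ is the all-ones vector, by \eqref{eq:order}. Sum the entries of \eqref{eq:gram} and discard the other terms, which are nonnegative. This gives
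\[
\frac{nW}{12}+\frac{n^2W}{432M^2}\ \ge\ n^2\sum_{v\in S_1}\frac{w_v}{12(2m_v)^2}\ \ge\ \frac{n^2W}{216M^2}.
\]
So $n\le36M^2$, and (1) holds.

Otherwise $\sum_{v\in S_2}w_v\ge W/2$. If (2) fails, there is a $cWs^{-2/3}$-small set $\Sigma$ with $134s<n\le135s$. Let $G$ be $12/W$ times the matrix \eqref{eq:gram}. Its diagonal entries are $1$, and the others are at most $s^{-2/3}/36\le n^{-2/3}$, so Lemma \ref{lem:matrix} applies.

Let $G'$ be the part of $G$ with $v\in S_2$ and $l=\pm1$. Then $0\le G'\le G$ as quadratic forms, the rank of $G'$ is at most $2s$, and $\tr G'\ge3n/\pi^2$. H\"older's inequality gives
\[
\frac{3n}{\pi^2}\le(2s)^{2/3}\|G'\|_3\le(2s)^{2/3}\|G\|_3\le5(2s)^{2/3}n^{1/3}.
\]
Thus $n\le2(5\pi^2/3)^{3/2}s<134s$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
In this proof, implied constants may depend on $d$ and $r$. We normalize $\Reg(\Gamma)$ as the square of the covolume of $\Gamma/\Gamma_{\mathrm{tor}}$ in $\Gamma\otimes\R$ for the norm $\hh^{1/2}$. If $h$ is bounded, then $\Reg(\Gamma)\gg1$ by Theorem \ref{thm:height} and Minkowski's theorem. So we may assume that $h$ is large.

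Apply Proposition \ref{prop:count} with
\[
M=h^\kappa,\qquad\kappa=\frac{r+3}{4r+9}<\frac13 .
\]
Then $s\asymp h^{1-\kappa}$. We obtain numbers $B$ and $n$ such that every $B$-small set has at most $n$ elements, where either
\[
B\asymp h^{1-2\kappa},\quad n\asymp h^{2\kappa},\qquad\text{or}\qquad B\asymp h^{1-\frac23(1-\kappa)},\quad n\asymp h^{1-\kappa}.
\]
In both cases $B$ tends to infinity with $h$. By \eqref{eq:decomp}, we may assume that $\Phi(Q)\le B$ whenever $Q\ne O$ and $H(Q)\le B/2$.

Every ball of radius $\frac12(B/2d)^{1/2}$ in $\Gamma\otimes\R$ then contains at most $n$ lattice points. The average of this number over all centers is the volume of the ball divided by $\Reg(\Gamma)^{1/2}$. Hence $\Reg(\Gamma)\gg B^r/n^2$. The exponent of $h$ is the same in the two cases:
\[
r-(2r+4)\kappa=r-\Bigl(\frac{2r}3+2\Bigr)(1-\kappa)=\frac{2r^2-r-12}{4r+9}. \qed
\]

\section{Complement: torsion points}\label{sec:tors}
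For Theorem \ref{thm:tors}, the error $O(d)$ in \eqref{eq:decomp} is too large, so we treat the embeddings more carefully. Let $P\in E(K)$ have order $N\ge3$, and let $Z$ be the group that it generates. For $v\in S$, let $\xi_v$ be the character $Q\mapsto e(a_v(Q))$ of $Z$.

\begin{lem}\label{lem:char}
There is an absolute constant $C_3$ such that, for every character $\xi$ of $Z$,
\[
\sum_{v\in S,\ \xi_v=\xi}w_v\le C_3\,\frac{W+d\log N}N .
\]
\end{lem}
\begin{proof}
Fix an embedding $v$ and put $y=\im\tau_v$. For $z=b+a\tau_v$ with $a,b\in\R$, and for $t>0$, put
\[
\vartheta_t(z)=\sum_{(m,l)\in\Z^2}e^{-\pi t\rho(m,l)}\,e(mb+la),\qquad\rho(m,l)=\frac{|m\tau_v-l|^2}y .
\]
This is the heat kernel of the torus, and it is positive by Poisson summation. The function $\lambda_v$ is the Green function of mean zero, so $\lambda_v=\frac12\int_0^\infty(\vartheta_t-1)\,dt$ away from the origin. Define
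\[
\lambda_v^*=\frac12\int_{1/N}^\infty(\vartheta_t-1)\,dt=\sum_{(m,l)\ne(0,0)}\frac{e^{-\pi\rho(m,l)/N}}{2\pi\rho(m,l)}\,e(mb+la).
\]
Then $\lambda_v^*\le\lambda_v+1/(2N)$ away from the origin. The Fourier coefficients of $\lambda_v^*$ are positive, and the one indexed by $(0,1)$ is $\gg w_v$.

In $\lambda^*_v(O)$, the terms with $m=0$ sum to at most $w_v/12$. For $m\ne0$ we have $\rho(m,l)\ge m^2y$ and $\sum_l\rho(m,l)^{-1}\ll1/|m|$. Therefore $\lambda_v^*(O)\le w_v/12+O(\log N)$.

Let $\Phi^*$ be obtained from $\Phi$ by replacing the term of each embedding $v$ by $\lambda_v^*$. Since $H$ vanishes on $Z$ and $\psi_v\ge0$ at the finite places,
\[
\Phi^*(O)\ll W+d\log N,\qquad\Phi^*(Q)\le\frac d{2N}\quad(Q\in Z,\ Q\ne O).
\]
Write $\Phi^*=\sum_\xi\gamma(\xi)\,\xi$ on $Z$. Each $\gamma(\xi)$ is nonnegative and is $\gg\sum_{\xi_v=\xi}w_v$. Taking $\xi$ trivial shows that $\sum_{Q\in Z}\Phi^*(Q)\ge0$. The positive values of $\Phi^*$ on $Z$ sum to at most $\Phi^*(O)+d/2$, so the negative values have at most the same total size. Thus
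\[
N\gamma(\xi)\le\sum_{Q\in Z}|\Phi^*(Q)|\le2\Phi^*(O)+d\ll W+d\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tors}]
Suppose that $N>Cd\log2d$, with $C$ so large that $N\ge3$ and $4C_3d\log N\le N$. An embedding has $w_v>5$, so Lemma \ref{lem:char} gives $5N\le C_3W+N/4$. In particular $d\log N\le W$, and each character carries weight at most $2C_3W/N$.

The $d$ embeddings therefore have total weight at most $W/2$. The finite places carry the rest, so they give at least $N/(4C_3)$ distinct characters $\xi_v$. By \eqref{eq:order}, each of these characters has order less than $3w_v\le6C_3W/N$. A cyclic group of order $N$ has at most $X\tau(N)$ characters of order at most $X$. Hence
\[
N^2\le24\,C_3^2\,\tau(N)\,W,
\]
and \eqref{eq:W} completes the proof.
\end{proof}

\begin{thebibliography}{NNWZZ}
\bibitem[AHP]{AHP} P.~Autissier, M.~Hindry, and F.~Pazuki, \emph{Regulators of elliptic curves}, Int. Math. Res. Not. (2021).
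\bibitem[CP]{CP} P.~L.~Clark and P.~Pollack, \emph{The truth about torsion in the CM case}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015).
\bibitem[Da]{David} S.~David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory \textbf{64} (1997).
\bibitem[HS88]{HS88} M.~Hindry and J.~H.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988).
\bibitem[HS99]{HS99} M.~Hindry and J.~H.~Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris \textbf{329} (1999).
\bibitem[La78]{Lang78} S.~Lang, \emph{Elliptic curves: Diophantine analysis}, Springer, 1978.
\bibitem[La88]{Lang88} S.~Lang, \emph{Introduction to Arakelov theory}, Springer, 1988.
\bibitem[Mas]{Masser} D.~W.~Masser, \emph{Counting points of small height on elliptic curves}, Bull. Soc. Math. France \textbf{117} (1989).
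\bibitem[Maz]{Mazur} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977).
\bibitem[Me]{Merel} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996).
\bibitem[NNWZZ]{NNWZZ} F.~Najman, P.~Nie, J.~Wei, W.~Zhu, and K.~Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.
\bibitem[Pa]{Pazuki} F.~Pazuki, \emph{Heights and regulators of number fields and elliptic curves}, Publ. Math. Besan\c{c}on (2014).
\bibitem[Pe]{Petsche} C.~Petsche, \emph{Small rational points on elliptic curves over number fields}, New York J. Math. \textbf{12} (2006).
\bibitem[RW]{RW} K.~A.~Ribet and P.~Wake, \emph{Another look at rational torsion of modular Jacobians}, arXiv:2206.05321.
\bibitem[Si81]{Sil81} J.~H.~Silverman, \emph{Lower bound for the canonical height on elliptic curves}, Duke Math. J. \textbf{48} (1981).
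\bibitem[Si94]{Sil94} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.
\bibitem[Ya]{Yap} J.~W.~Yap, \emph{A new proof of Merel's uniform boundedness theorem}, arXiv:2611.39721.
\end{thebibliography}
\end{document}
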